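\documentclass[12pt]{article}
\usepackage{amsthm, amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{A Complete Set of Adiabatic Invariants for\\ Partially Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that a Hamiltonian system with $k$ commuting integrals, ergodic on their common levels, locally has $k$ independent adiabatic invariants which are the same for every path along which its parameters are slowly varied. If the integrals do not commute, $k$ is replaced by the corank of the matrix of their Poisson brackets, and this number is optimal. The invariants persist when the parameters are slow canonical variables. They include the actions of Khodaeian, Kourliouros and Turaev, which in general form an incomplete set and may all vanish.
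\end{abstract}

\section{Introduction}

Let a $C^\infty$ Hamiltonian $H(y;\theta)$ depend on {\em several slowly varying parameters} $\theta=(\theta_1,\dots,\theta_d)$:
\begin{equation}\label{full}
\frac{dy}{dt}=X_H(y;\theta),\qquad
\frac{d\theta}{dt}=\varepsilon\,\bigl(u(\varepsilon t)+S\,\partial_\theta H(y;\theta)\bigr).
\end{equation}
Here $y$ belongs to $\R^{2n}$, or to any $2n$-dimensional manifold $\mathcal P$ with an exact symplectic form $\omega=d\alpha$. The function $u$ is given, $S$ is a constant skew-symmetric matrix, and $\varepsilon>0$ is small. Our sign conventions are $\iota_{X_K}\omega=-dK$ and $\{f,K\}=X_Kf$. When $S=0$, the parameters follow a prescribed path. When $u=0$ and $S$ is non-degenerate, (\ref{full}) is a slow-fast Hamiltonian system, in which the fast motion acts back on $\theta$.

Suppose that the {\em frozen system} ($\varepsilon=0$) has $k$ independent integrals $\mathbf H=(H_1=H,H_2,\dots,H_k)$, smooth in $(y,\theta)$, with compact common levels $\M_{h,\theta}=\{y:\mathbf H(y;\theta)=h\}$. We do not require the integrals to be in involution. Each level carries the Liouville probability measure $\mu$, and we write
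$$
Z(h,\theta)=\int\delta(h-\mathbf H)\,dy,\qquad
\av{f}(h,\theta)=\int f\,d\mu=\frac1Z\int f\,\delta(h-\mathbf H)\,dy,
$$
where $dy$ is the symplectic volume. Along a prescribed path, the integrals drift according to $d\mathbf H=\sum_a\partial_{\theta_a}\mathbf H\,d\theta_a$. Replacing the coefficients by their means gives the {\em averaged system}
\begin{equation}\label{avsys}
dh_i=\sum_{a=1}^d v^i_a(h,\theta)\,d\theta_a,\qquad v_a^i=\av{\partial_{\theta_a}H_i}.
\end{equation}
When the frozen system is ergodic on almost every level, Anosov's theorem \cite{An,LM} turns integrals of (\ref{avsys}) into {\em adiabatic invariants}: for most initial conditions, they change little over times of order $\varepsilon^{-1}$.

Along one fixed path, (\ref{avsys}) is an ordinary differential equation, so it has $k$ local integrals for a trivial reason. The substance of the classical theory is that {\em the same functions serve for all paths}. This is what makes a slow cyclic process restore the initial energy. For $d\ge2$ the requirement is overdetermined, and it may have no non-constant solutions.

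A complete set of $k$ path-independent invariants is classically known in two cases. For a completely integrable system it is formed by the $n$ actions \cite{AKN}. For $k=1$ it consists of the volume enclosed by the energy level \cite{Ka}. Between these cases, the known results have mostly relied on symmetry. Montgomery \cite{Mo} and Golin, Knauf and Marmi \cite{GKM} treat families of Hamiltonian actions of a compact group. Rugh \cite{Ru} finds an invariant ``bulk entropy'' when $H_2,\dots,H_k$ do not depend on $\theta$, and leaves open the problem of replacing it when they do.

The closest work to ours is that of Khodaeian, Kourliouros and Turaev \cite{KKT}. For commuting integrals they introduce the actions $J=\int_\Gamma\alpha\wedge\omega^{n-k}$, where $\Gamma$ is a closed submanifold of codimension $k-1$ in the level. They prove that $J$ is an integral of the averaged system if a dense set of levels is ergodic, and an adiabatic invariant if almost all levels are (their Theorems 2.2 and 2.4). How many invariants this produces depends on the topology of the level. We show that for $k=2<n$ it produces {\em at most one}, and sometimes none (Proposition \ref{few}).

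Our main result is that the missing invariants always exist. {\em If the integrals commute and the frozen system is ergodic on a dense set of levels, then the averaged system (\ref{avsys}) is integrable in the sense of Frobenius, so it has $k$ independent integrals common to all paths.} Involution can be dropped: {\em in general there are $r$ such integrals, where $r$ is the corank of the matrix $\{H_i,H_j\}$}; see Theorem \ref{main}. The number $r$ cannot be increased (Proposition \ref{count}). The actions of \cite{KKT} extend to non-commuting integrals, and are functions of these $r$ integrals (Theorem \ref{actions}). Finally, {\em if almost every level is ergodic, all of them are adiabatic invariants of (\ref{full}), for any $u$ and $S$} (Theorem \ref{adiabatic}).

The two theorems of \cite{KKT} correspond to the case of Theorems \ref{actions} and \ref{adiabatic} where the integrals commute, $d=1$, $S=0$, and the invariant is an action. Unlike the actions, the additional invariants are not computed from a single level. They are obtained by solving (\ref{avsys}) from a reference value of $\theta$, and we do not claim that they stay single-valued under continuation around non-contractible loops. Even classical actions need not do so; see \cite{TC} for a recent example.

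The proof rests on one observation: under ergodicity, a variation of $\theta$ moves the levels, up to an error which is small in $L^2$, by the averaged drift plus a Hamiltonian vector field, {\em the same field for all $k$ integrals}. For the energy alone, such approximate generators go back to Kasuga \cite{Ka}. They also appear in work on the geometric phase of chaotic systems \cite{RB,Ja} and on adiabatic gauge potentials \cite{KSMP}. In the commuting case, the cancellation which they yield is a form of the multiplicativity of the Ruelle--Sullivan map, due to Kellendonk and Putnam \cite{KP}.

The argument also explains why ergodicity affects the averaged system itself, a question raised in \cite{KKT}. For commuting integrals, the drift of the actions and the obstruction to integrability of (\ref{avsys}) are given by the exact formulas (\ref{drift}) and (\ref{curv}), (\ref{exact}), which need no ergodicity. Both are expressed through the difference between the time average and the space average of $\partial_\theta\mathbf H$. When $k\ge2$, one overlooked integral can destroy all the invariants (Proposition \ref{nonerg}).

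\section{Path-independent integrals of the averaged system.}

Throughout, $\pi(y,\theta)=(\mathbf H(y;\theta),\theta)$ is a proper submersion of an open set $\mathbf U\subset\mathcal P\times\R^d$ onto an open set $U\subset\R^k\times\R^d$, and the levels are its fibres. Then $Z$ is smooth and positive, and $\av f$ is smooth for smooth $f$. For a function $g$ on $U$ we put $\hat g=g\circ\pi$. The indices $i,j,l$ run from $1$ to $k$, and $a,b$ from $1$ to $d$. A point of $U$ is called {\em ergodic} if the frozen flow $\varphi^t$ is ergodic with respect to $\mu$ on the corresponding level.

\begin{definition}
Let $D_a=\partial_{\theta_a}+\sum_i v^i_a\,\partial_{h_i}$. A smooth function $I$ on an open subset of $U$ is a path-independent integral if $D_aI=0$ for all $a$, that is, if $I$ is constant on the solutions of (\ref{avsys}) along every path in the parameter space.
\end{definition}

We need two standard rules for differentiating averages (cf. \cite[Section 3]{Ru}). For smooth $f$ and $K$ on $\mathbf U$,
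\begin{align}
Z\av{\{f,K\}}&=\sum_j\partial_{h_j}\bigl(Z\av{f\,\{H_j,K\}}\bigr),\label{ruleK}\\
Z\av{\partial_{\theta_a}f}&=\partial_{\theta_a}\bigl(Z\av f\bigr)+\sum_j\partial_{h_j}\bigl(Z\av{f\,\partial_{\theta_a}H_j}\bigr).\label{ruleT}
\end{align}
To check them, take a test function $g$ on $U$ and let $Y$ be $X_K$ or $\partial_{\theta_a}$. As $Y$ preserves $dy\,d\theta$, we have $\int\hat g\,Yf=-\int f\,Y\hat g$. Now apply the chain rule to $Y\hat g$, integrate over the levels, and integrate by parts in $U$.

Taking $f=1$ in (\ref{ruleT}), we see that $D_a$ preserves the volume $Z\,dh\,d\theta$. In terms of the fluctuations
$$F_a^i=\partial_{\theta_a}H_i-\hat v_a^i,\qquad \av{F^i_a}=0,$$
rule (\ref{ruleT}) therefore reads $Z\av{\partial_{\theta_a}f}=Z\,D_a\av f+\sum_j\partial_{h_j}(Z\av{fF_a^j})$. Put $f=\partial_{\theta_b}H_i$ and antisymmetrise in $a,b$. The left-hand side cancels, and we obtain
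\begin{equation}\label{curv}
[D_a,D_b]=\sum_{i,j}\frac1Z\,\partial_{h_j}\bigl(Z\,C^{ij}_{ab}\bigr)\,\partial_{h_i},
\qquad C^{ij}_{ab}=\av{F_a^iF_b^j-F_b^iF_a^j}.
\end{equation}
The matrix $C_{ab}$ is skew-symmetric in $i,j$. In particular, it vanishes for $k=1$ whatever the dynamics.

Suppose now that ergodic points are dense. The bracket $\{H_i,H_j\}$ is an integral of the frozen system, so its variance over a level vanishes at ergodic points. By continuity it vanishes everywhere. Thus
\begin{equation}\label{closed}
\{H_i,H_j\}=\hat P_{ij}
\end{equation}
for a smooth matrix function $P$ on $U$. Whenever (\ref{closed}) holds, the formula $\{g,g'\}=\sum P_{ij}\,\partial_{h_i}g\,\partial_{h_j}g'$ defines a Poisson bracket on $U$ and on each slice $\theta=\mathrm{const}$. A function $c$ is a {\em Casimir} if $\{c,h_i\}=0$ for all $i$. The energy $h_1$ is always a Casimir, and in the commuting case $P=0$ every function is.

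Apply (\ref{ruleK}) with $K=\hat g$, first to $f=1$ and then to arbitrary $f$. This gives
\begin{equation}\label{bracket}
\dv\{\,\cdot\,,g\}=0,\qquad \av{\{f,\hat g\}}=\{\av f,g\},
\end{equation}
where $\dv W=Z^{-1}\sum_j\partial_{h_j}(ZW^j)$ for a vector field $W=\sum_jW^j\partial_{h_j}$.

Fix $\theta_0$ and an open set $U_0\subset\R^k$ with $U_0\times\{\theta_0\}\subset U$. Starting from $(h,\theta)$, solve (\ref{avsys}) along the straight segment from $\theta$ to $\theta_0$, and denote the final value of $h$ by $\Pi(h,\theta)$. Let $U^*$ be the set of points for which this solution exists in $U$ and $\Pi(h,\theta)\in U_0$. It is an open neighbourhood of $U_0\times\{\theta_0\}$, and $\Pi$ is smooth on it.

\begin{theorem}\label{main}
Suppose that ergodic points are dense in $U$. Then for every Casimir $c$ on the slice $U_0\times\{\theta_0\}$, the function $I=c\circ\Pi$ is a Casimir and a path-independent integral on $U^*$. It is the only path-independent integral on $U^*$ which extends $c$. In particular:

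(i) If $P(\cdot,\theta_0)$ has constant corank $r$ near $h_0$, and $U_0$ is a small enough neighbourhood of $h_0$, then there are path-independent integrals $I_1,\dots,I_r$ on $U^*$ which are Casimirs and whose gradients in $h$ are everywhere linearly independent.

(ii) If the integrals $H_i$ commute, then $[D_a,D_b]=0$ on $U$, and $r=k$. When $U_0$ is a box, one can choose $I_1,\dots,I_k$ so that $\det(\partial_{h_j}I_i)=Z$ on $U^*$.
\end{theorem}

\begin{proof}
We have $D_ag=\av{\partial_{\theta_a}\hat g}$. Differentiating $\{\hat g,\hat g'\}$ with respect to $\theta_a$, averaging, and using (\ref{bracket}), we find
$$D_a\{g,g'\}=\{D_ag,g'\}+\{g,D_ag'\}.$$
So, for a constant vector $e\in\R^d$, the local flow of $\sum e_aD_a$ preserves the bracket. It also preserves $Z\,dh\,d\theta$ and acts on $\theta$ by translations. Taking $e=\theta_0-\theta$, we see that $\Pi(\cdot,\theta)$ is a Poisson diffeomorphism onto its image which carries $Z(h,\theta)\,dh$ to $Z(h,\theta_0)\,dh$. Hence $I$ is a Casimir.

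\begin{lemma}\label{key}
Suppose that ergodic points are dense, and let $I$ be any Casimir on an open subset of $U$. Then for all $a,b$
$$[D_a,D_b]\,I=0\qquad\text{and}\qquad\sum_iC^{i1}_{ab}\,\partial_{h_i}I=0.$$
\end{lemma}

Let us deduce the theorem from the lemma. We may take $\theta_0=0$. By construction, $\sum_a\theta_aD_aI=0$. Applying $D_b$ and using the lemma, we get
$$D_bI+\sum_a\theta_aD_a(D_bI)=0.$$
Every point of $U^*$ is the end $x(1)$ of a solution $x(t)=(h(t),t\theta)$, $0\le t\le1$, of (\ref{avsys}) which lies in $U^*$. The last identity says that $t\cdot(D_bI)(x(t))$ has zero derivative. It vanishes at $t=0$, so $D_bI=0$ at $x(1)$. Uniqueness holds because any path-independent integral is constant along $x(t)$.

A Poisson structure of constant corank $r$ has $r$ independent local Casimirs, which gives (i). In case (ii), the lemma applies to each $h_i$, so $[D_a,D_b]=0$. Choose $c_1$ with $\partial_{h_1}c_1=Z(\cdot,\theta_0)$, and $c_i=h_i$ for $i\ge2$. The determinant formula then holds at $\theta_0$, and it extends to $U^*$ because $\Pi$ preserves $Z\,dh$.

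\medskip
\textit{Proof of Lemma \ref{key}.} For $\tau>0$, define
$$
A_\tau f=\frac1\tau\int_0^\tau f\circ\varphi^t\,dt,\qquad
L_\tau f=\int_0^\tau\Bigl(1-\frac t\tau\Bigr)f\circ\varphi^t\,dt.
$$
The flow $\varphi^t$ is symplectic and preserves every $H_i$, so both operators commute with $\{\,\cdot\,,H_i\}$. Integration by parts in $t$ gives
\begin{equation}\label{homol}
\{L_\tau f,H\}=L_\tau\{f,H\}=A_\tau f-f.
\end{equation}

Differentiating $\{H_i,H\}=0$ yields $\{\partial_{\theta_a}H_i,H\}=\{\partial_{\theta_a}H,H_i\}$. By (\ref{bracket}), the average of this identity is $\{v_a^i,h_1\}=\{v_a^1,h_i\}$. Subtracting, we get
$$\{F_a^i,H\}=\{F_a^1,H_i\}.$$
Apply $L_\tau$ and put $K_a=L_\tau F^1_a$. By (\ref{homol}),
\begin{equation}\label{gen}
F_a^i=\{H_i,K_a\}+A_\tau F_a^i\qquad\text{for all } i=1,\dots,k.
\end{equation}
So far we have used (\ref{closed}), but not ergodicity.

Fix $a,b$. Put $G_a^i=\{H_i,K_a\}$ and $C_\tau^{ij}=\av{G_a^iG_b^j-G_b^iG_a^j}$. By (\ref{gen}),
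$$F^i_a-G^i_a=A_\tau F^i_a,\qquad \{F^i_a-G^i_a,H_l\}=A_\tau\{F^i_a,H_l\}.$$
Both $F^i_a$ and $\{F^i_a,H_l\}$ have zero mean on every level, the latter by (\ref{bracket}). By the mean ergodic theorem, both right-hand sides tend to zero in $L^2(\mu)$ on an ergodic level. The same is true with $b$ in place of $a$. Using (\ref{bracket}) and the Leibniz rule, we conclude that at each ergodic point
\begin{equation}\label{conv}
C^{ij}_\tau\to C^{ij}_{ab},\qquad \{C^{ij}_\tau,h_l\}\to\{C^{ij}_{ab},h_l\}\qquad(\tau\to\infty).
\end{equation}

Consider the vector fields $W$ and $W_\tau$ with components
$$W^j=\sum_iC^{ij}_{ab}\,\partial_{h_i}I,\qquad W_\tau^j=\sum_iC^{ij}_\tau\,\partial_{h_i}I.$$
By (\ref{curv}) and the skew-symmetry of $C_{ab}$, we have $[D_a,D_b]I=\dv W$. We must therefore prove that $\dv W=0$ and $W^1=0$.

We claim that $W_\tau$ is Hamiltonian. Since $I$ is a Casimir, the derivations $X=\{\hat I,\cdot\,\}$ and $Y=\{H_j,\cdot\,\}$ commute. Hence
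$$
W^j_\tau=\av{XK_a\,YK_b-XK_b\,YK_a}=\av{X(K_a\,YK_b)}-\av{Y(K_a\,XK_b)}.
$$
By (\ref{bracket}), the first term on the right vanishes, and
$$W_\tau^j=\{\psi_\tau,h_j\},\qquad \psi_\tau=\av{K_a\,XK_b}.$$
Thus $W_\tau$ lies in the image of $P$, and $\dv W_\tau=0$, $W^1_\tau=0$. By (\ref{conv}), $W^1=0$ at ergodic points, hence everywhere.

We cannot pass to the limit in $\dv W_\tau$ directly, since (\ref{conv}) controls only some of the derivatives. By continuity, it is enough to work on the open dense set where the rank of $P$ is locally constant. There the image of $P$ is a smooth vector bundle. The field $W$ lies in it at ergodic points, hence at all points. Choose a local frame $\{Y_\nu\}$ of this bundle among the fields $\{\,\cdot\,,h_l\}$, and write
$$W=\sum_\nu w^\nu Y_\nu,\qquad W_\tau=\sum_\nu w_\tau^\nu Y_\nu.$$
(If $P=0$, the sums are empty and $W=0$.) The functions $w^\nu$ and $w^\nu_\tau$ are the same linear combinations of the $C^{ij}_{ab}$ and of the $C^{ij}_\tau$, with smooth coefficients independent of $\tau$. So (\ref{conv}) gives $Y_\nu w^\nu_\tau\to Y_\nu w^\nu$ at ergodic points. Since $\dv Y_\nu=0$, at these points
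$$\dv W=\sum_\nu Y_\nu w^\nu=\lim_{\tau\to\infty}\sum_\nu Y_\nu w^\nu_\tau=\lim_{\tau\to\infty}\dv W_\tau=0.$$
By density, $\dv W=0$ everywhere.
\end{proof}

For $k=1$, the integral in (ii) is the enclosed volume, up to a constant. If $H_2,\dots,H_k$ do not depend on $\theta$, then $I_i=h_i$ for $i\ge2$ and $\partial_{h_1}I_1=Z$, so $I_1$ is the exponential of Rugh's bulk entropy, up to adding a function of $h_2,\dots,h_k$. Part (ii) thus gives a local answer to the problem left open in \cite{Ru}.

The non-commuting case cannot be reduced to the commuting one by discarding integrals. Indeed, if the levels of some commuting family are ergodic for a dense set of values, then every smooth integral is a function of that family, so all integrals commute. This excludes, for instance, rotation-invariant systems in space with non-zero angular momentum. For them, taking $\mathbf H$ to be the energy and the three components of the angular momentum gives $k=4$, $r=2$.

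We turn to the actions. Assume that (\ref{closed}) holds and that $P$ has constant corank $r$ on a ball $B\subset U$. The symplectic complement of the tangent space to a level is spanned by the $X_{H_j}$, and $\sum\lambda_jX_{H_j}$ is tangent to the level exactly when $P\lambda=0$. So the restriction of $\omega$ to the level has rank $2s=2n-k-r$, and the restriction of $\alpha\wedge\omega^s$ is closed. As $\pi$ is a trivial bundle over $B$, we may identify the homology groups of the levels.

\begin{definition}
The action of a class $\gamma\in H_{2s+1}(\M_{h,\theta};\R)$ is the function
$$J_\gamma(h,\theta)=\int_\gamma\alpha\wedge\omega^s,\qquad (h,\theta)\in B.$$
\end{definition}

For commuting integrals $s=n-k$, and taking $\gamma=[\Gamma]$ gives the actions of \cite{KKT}. For $s=0$ we get Nekhoroshev's actions \cite{Ne}. Below, $\overline f=\lim_{\tau\to\infty}A_\tau f$ denotes the time average of $f$ on a given level. By the mean ergodic theorem, it is the orthogonal projection of $f$ onto the invariant functions in $L^2(\mu)$.

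\begin{theorem}\label{actions}
Suppose that (\ref{closed}) holds, with $P$ of constant corank on $B$. Then $J_\gamma$ is a Casimir, and on each level there are smooth functions $\rho_1,\dots,\rho_k$ such that
\begin{equation}\label{drift}
\partial_{h_i}J_\gamma=\av{\rho_i},\qquad D_aJ_\gamma=-\sum_i\bigl\langle\rho_i\,\overline{F^i_a}\bigr\rangle.
\end{equation}
If ergodic points are dense in $B$, then $J_\gamma$ is a path-independent integral, and is locally a function of $I_1,\dots,I_r$.
\end{theorem}

\begin{proof}
Fix a level $\M$. It is orientable, being a regular level in an oriented manifold. Let $\beta$ be a closed $(r-1)$-form on $\M$ which is Poincar\'e dual to $\gamma$. Given a curve $(h(t),\theta(t))$ starting at this level, choose a smooth family of diffeomorphisms $e_t:\M\to\M_{h(t),\theta(t)}$ with $e_0=\mathrm{id}$, and put $V=\partial_te_t|_{t=0}$. Along the curve, $J_\gamma=\int_\M e_t^*(\alpha\wedge\omega^s)\wedge\beta$. By the formulas of Cartan and Stokes, the derivative at $t=0$ is
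\begin{equation}\label{Lambda}
\Lambda(V)=\int_\M(\iota_V\omega^{s+1})|_\M\wedge\beta.
\end{equation}
This expression makes sense for any vector field $V$ along $\M$. The integrand is pointwise linear in $V$. It vanishes where $V$ is tangent to $\M$, because $\omega^{s+1}|_\M=0$. Hence
$$\Lambda(V)=\sum_i\av{\rho_i\,dH_i(V)}$$
for some smooth functions $\rho_i$. For $V=X_K$, the integrand in (\ref{Lambda}) is the exact form $-(s+1)\,dK\wedge\omega^s\wedge\beta$. Therefore
\begin{equation}\label{ann}
\sum_i\av{\rho_i\,\{H_i,K\}}=0\qquad\text{for every smooth }K.
\end{equation}

For a curve tangent to $\partial_{h_j}$ we have $dH_i(V)=\delta_{ij}$, which gives the first formula in (\ref{drift}). Then (\ref{ann}) with $K=H_j$ says that $\{J_\gamma,h_j\}=0$. For a curve tangent to $D_a$, differentiating $\mathbf H(e_t;\theta(t))=h(t)$ gives $dH_i(V)=-F^i_a$. So, by (\ref{gen}) and (\ref{ann}),
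$$D_aJ_\gamma=-\sum_i\av{\rho_i\,F_a^i}=-\sum_i\av{\rho_i\,A_\tau F^i_a}$$
for every $\tau$. Letting $\tau\to\infty$ proves (\ref{drift}).

At ergodic points $\overline{F^i_a}=0$. If these points are dense, then $D_aJ_\gamma=0$ on $B$. On the slice $\theta=\theta_0$, the Casimir $J_\gamma$ is locally a function of $I_1,\dots,I_r$. By the uniqueness in Theorem \ref{main}, the same relation holds for nearby $\theta$.
\end{proof}

For commuting integrals, it suffices in both theorems that the {\em joint} $\R^k$-action of $H_1,\dots,H_k$ be ergodic on a dense set of levels. Indeed, by \cite{PS}, all elements of an ergodic probability-preserving $\R^k$-action on a standard space are ergodic, apart from those in a countable union of hyperplanes. So the flow of a single linear combination of the $H_i$ is ergodic on a countable dense set of levels. A linear change of the integrals, which affects neither the fields $D_a$ nor the actions, makes this combination the first one.

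We now return to the full system.

\begin{theorem}\label{adiabatic}
Suppose that almost every point of $U$ is ergodic. Let $I$ be a Casimir and a path-independent integral in a neighbourhood of a compact set $N\subset U$, for instance any of the integrals of Theorems \ref{main} and \ref{actions}. Fix $T,M>0$ and a skew-symmetric matrix $S$. For the solution $x(t)=(y(t),\theta(t))$ of (\ref{full}) with $x(0)=x\in\mathbf N=\pi^{-1}(N)$, let
$$\Delta_\varepsilon(x)=\sup\bigl|\hat I(x(t))-\hat I(x)\bigr|,$$
the supremum being over those $t\in[0,T/\varepsilon]$ for which $x([0,t])\subset\mathbf N$. Then
$$\int_{\mathbf N}\Delta_\varepsilon\,dy\,d\theta\to0\qquad(\varepsilon\to0),$$
uniformly over all $u$ with $\|u\|_{C^1[0,T]}\le M$. In particular, for every $\delta>0$, the measure of the set $\{\Delta_\varepsilon>\delta\}$ tends to zero.
\end{theorem}

As in Anosov's theorem, the exceptional set may depend on $\varepsilon$.

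\begin{proof}
Since $D_aI=0$, we have
$$f_a:=\partial_{\theta_a}\hat I=\sum_i\widehat{\partial_{h_i}I}\;F^i_a,\qquad \av{f_a}=0.$$
Put $u_0=1$ and $f_0=\sum_{a,b}S_{ab}\,f_a\,\partial_{\theta_b}H$. Along solutions of (\ref{full}),
$$\frac{d\hat I}{dt}=\varepsilon\sum_{m=0}^du_m(\varepsilon t)\,f_m.$$
The term $f_0$ has zero mean as well. Indeed, by the skew-symmetry of $S$ and the second identity of Lemma \ref{key},
$$\av{f_0}=\sum_{a,b,i}S_{ab}\,\av{F^i_aF^1_b}\,\partial_{h_i}I=\frac12\sum_{a,b,i}S_{ab}\,C^{i1}_{ab}\,\partial_{h_i}I=0.$$

The rest is the classical argument of Kasuga \cite{Ka}. Fix $\tau$. By (\ref{homol}), as long as the solution stays in the compact set $\mathbf N$,
$$
\frac d{dt}\Bigl(\hat I+\varepsilon\sum_m u_m(\varepsilon t)\,L_\tau f_m\Bigr)=\varepsilon\sum_mu_m(\varepsilon t)\,A_\tau f_m+O(\varepsilon^2).
$$
The constant in $O(\varepsilon^2)$ depends on $\tau$, but on $u$ only through $M$. The vector field (\ref{full}) is divergence-free, again because $S$ is skew-symmetric. So the initial points whose solutions have stayed in $\mathbf N$ up to time $t$ are mapped into $\mathbf N$ injectively and with preservation of $dy\,d\theta$. Integrating in time and then over $\mathbf N$, we get
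$$
\int_{\mathbf N}\Delta_\varepsilon\,dy\,d\theta\le c_\tau\,\varepsilon+T(1+M)\sum_m\|A_\tau f_m\|_{L^1(\mathbf N)},
$$
with $c_\tau$ independent of $\varepsilon$ and $u$. The last sum tends to zero as $\tau\to\infty$, by the ergodic theorem on almost every level and dominated convergence. It remains to let $\varepsilon\to0$ and then $\tau\to\infty$.
\end{proof}

For commuting integrals, $(h,\theta)\mapsto(\Pi(h,\theta),\theta)$ is a diffeomorphism of $U^*$ onto its image, and all components of $\Pi$ are adiabatic invariants. Hence, for solutions staying over a compact subset of $U^*$, and outside a set of small measure, {\em whenever the parameters return to their initial values, all $k$ integrals return close to theirs}.

\section{The number of invariants and the role of ergodicity.}

For commuting integrals, the fields $X_i=X_{H_i}$ are tangent to each level, commute, and preserve $\mu$. Call a collection $\xi=(\xi^1,\dots,\xi^k)$ of smooth functions on a level {\em closed} if $X_i\xi^j=X_j\xi^i$ for all $i,j$. On an ergodic level, the next lemma is the multiplicativity property of \cite{KP} in degree one.

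\begin{lemma}\label{mult}
Let the integrals commute. On any level, ergodic or not, closed collections $\xi,\eta$ satisfy
$$\av{\xi^i\eta^j-\xi^j\eta^i}=\bigl\langle\overline{\xi^i}\;\overline{\eta^j}-\overline{\xi^j}\;\overline{\eta^i}\bigr\rangle.$$
\end{lemma}

\begin{proof}
As in (\ref{gen}), we have $\xi^i=A_\tau\xi^i-X_iK$ with $K=L_\tau\xi^1$. After integration by parts, the terms with $K$ contribute $\av{K(X_i\eta^j-X_j\eta^i)}=0$. So $\xi$ may be replaced by $A_\tau\xi$, and in the limit by $\overline\xi$. Time averaging is an orthogonal projection, so $\eta$ may then be replaced by $\overline\eta$.
\end{proof}

Differentiating $\{H_i,H_j\}=0$ shows that each $F_a$ is closed. So, for commuting integrals and arbitrary dynamics, the matrix in (\ref{curv}) is
\begin{equation}\label{exact}
C^{ij}_{ab}=\bigl\langle\overline{F^i_a}\;\overline{F^j_b}-\overline{F^i_b}\;\overline{F^j_a}\bigr\rangle.
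\end{equation}

The lemma also shows that the actions cannot replace Theorem \ref{main}.

\begin{proposition}\label{few}
Let $k=2<n$. At an ergodic point, the gradients in $h$ of any two actions are linearly dependent. Moreover, there are families with $k=2$ in which every level is ergodic and every action is identically zero.
\end{proposition}

\begin{proof}
Here the integrals commute, $s=n-2$, and $\beta$ in (\ref{Lambda}) is a closed 1-form. View $\mu$ as a volume form on the level $\M$. Since $X_1,X_2$ span the kernel of $\omega|_\M$, we have $\omega^{n-2}|_\M=\kappa\,\iota_{X_2}\iota_{X_1}\mu$ with a nowhere zero function $\kappa$. This function is invariant under the flow, hence constant. So for every 2-form $\sigma$ on $\M$,
\begin{equation}\label{twoform}
\int_\M\sigma\wedge\omega^{n-2}=\kappa\,\av{\sigma(X_1,X_2)}.
\end{equation}
Put $\xi^i=\beta(X_i)$. This collection is closed because $d\beta=0$. As $\omega(V,X_i)=dH_i(V)$, formulas (\ref{Lambda}) and (\ref{twoform}) give
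$$(\partial_{h_1}J_\gamma,\ \partial_{h_2}J_\gamma)=(n-1)\,\kappa\,\bigl(\av{\xi^2},\ -\av{\xi^1}\bigr).$$
Let $\beta'$ and $\eta$ correspond in the same way to a second class. Since $n>2$ and $\omega$ is exact, so is $\beta\wedge\beta'\wedge\omega^{n-2}$. By (\ref{twoform}), Lemma \ref{mult} and ergodicity,
$$0=\av{\xi^1\eta^2-\xi^2\eta^1}=\av{\xi^1}\av{\eta^2}-\av{\xi^2}\av{\eta^1}.$$
This proves the first statement.

For the second, let $Q_1,Q_2$ be closed hyperbolic 3-manifolds with zero first Betti number, for example two copies of the Seifert--Weber space. On $Q_i$ take a metric $g_i$ which is $C^2$-close to the hyperbolic one, and a function $\lambda_i$ which is $C^2$-close to $1$. Both may depend smoothly on $\theta$ in any way. On $T^*Q_1\times T^*Q_2$ put
$$E_i=\tfrac12|p_i|^2_{g_i},\qquad H_1=\frac{E_1+E_2}{\lambda_1+\lambda_2},\qquad H_2=E_1-\lambda_1H_1.$$
For $|h_2|<h_1/2$, the common level is the product of the hypersurfaces
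$$\Sigma_1=\{E_1-h_1\lambda_1=h_2\},\qquad \Sigma_2=\{E_2-h_1\lambda_2=-h_2\}.$$
On it, $(\lambda_1+\lambda_2)X_{H_1}$ is the sum of the Hamiltonian fields of $E_1-h_1\lambda_1$ and $E_2-h_1\lambda_2$. In particular, $H_2$ is an integral.

By the Maupertuis principle, the flow on $\Sigma_i$ is a smooth time change of the geodesic flow of the negatively curved metric $(h_1\lambda_i\pm h_2)g_i$. So it is a volume-preserving Anosov flow. Such a flow is weakly mixing unless it is a constant-time suspension \cite{An67}. The latter is impossible here, since $\Sigma_i$ is an $S^2$-bundle over $Q_i$ and has $H^1(\Sigma_i;\R)=0$. Hence the product flow is ergodic, and so is its time change, the frozen flow. Finally, $H^1(\Sigma_1\times\Sigma_2;\R)=0$, so $\beta$ is exact and $J_\gamma=0$ for all $\gamma$.
\end{proof}

In this example the two subsystems interact, and $H_2$ depends on $\theta$. Neither the construction of \cite{Ru} nor that of \cite{KKT} gives an invariant, whereas Theorems \ref{main} and \ref{adiabatic} give two.

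It remains to show that Theorem \ref{main} is sharp. In the next two statements, $\mathbf H^0$ is a set of integrals without parameters ($d=0$) satisfying our standing assumptions. We shift it by constants so that the level of interest is $h=0$.

\begin{proposition}\label{count}
Let $\mathbf H^0$ have a dense set of ergodic levels, and let $P$ have constant corank $r$ near $h=0$. Then $\mathbf H^0$ is the member $\theta=0$ of a $k$-parameter family of symplectically conjugate systems which has no more than $r$ independent path-independent integrals near $(h,\theta)=(0,0)$.
\end{proposition}

\begin{proof}
Choose a smooth function $K_1$ such that $f=\{H_1^0,K_1\}$ is not identically zero on the level $h=0$. Subtracting its mean, which does not change $f$, we may assume $\av{K_1}=0$. Put $K_a=H^0_1H^0_af$ for $a=2,\dots,k$. Since $\av f=0$, all the $K_a$ have zero mean. For small $\theta$, let $\mathbf H(\cdot\,;\theta)$ be the composition of $\mathbf H^0$ with the time-one map of the Hamiltonian $\sum\theta_aK_a$.

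At $\theta=0$ we have $\partial_{\theta_a}H_i=\{H_i,K_a\}$. This has zero mean by (\ref{bracket}), so it equals $F^i_a$. By (\ref{curv}), (\ref{ruleK}), the Jacobi identity and (\ref{bracket}),
$$[D_a,D_1]\,h_i=\av{\{\{H_i,K_a\},K_1\}-\{\{H_i,K_1\},K_a\}}=\bigl\{h_i,\av{\{K_a,K_1\}}\bigr\}$$
at $\theta=0$. For $a\ge2$,
$$\av{\{K_a,K_1\}}=h_a\av{f^2}+h_1\av{f\,\{H_a,K_1\}}+h_1h_a\av{\{f,K_1\}}.$$
As $P_{i1}=0$, we find $[D_a,D_1]h_i=\av{f^2}P_{ia}$ at $(0,0)$. So the commutators span the image of $P$ there, and have rank at least $k-r$ at all nearby points. Together with the $D_a$, they span a space of codimension at most $r$, on which the differential of any path-independent integral vanishes.
\end{proof}

\begin{proposition}\label{nonerg}
Let $\mathbf H^0$ consist of $k\ge2$ commuting integrals. Suppose that a smooth function $G$ commutes with all of them and is not constant on the level $h=0$. Then $\mathbf H^0$ is the member $\theta=0$ of a $(k+1)$-parameter family of commuting integrals for which every path-independent integral near $(0,0)$ is locally constant.
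\end{proposition}

\begin{proof}
Subtracting from $G$ a function of $\mathbf H^0$, and multiplying it by another, we may assume that $\av G=0$ and $Z\av{G^2}=1$ for $h$ near $0$. Put
$$H_i=H_i^0+(\theta_i+\theta_{k+1}H_i^0)\,G,\qquad i=1,\dots,k.$$
These functions commute, and they satisfy the standing assumptions for small $h$ and $\theta$. At $\theta=0$ we have $F^i_a=\delta_{ia}G$ for $a\le k$, and $F^i_{k+1}=H_i^0G$. Hence $ZC^{ij}_{a,k+1}=\delta_{ia}h_j-\delta_{ja}h_i$, and (\ref{curv}) gives
$$[D_a,D_{k+1}]=\frac{k-1}{Z}\,\partial_{h_a}\qquad\text{at }\theta=0,\quad a=1,\dots,k.$$
So the fields $D_a$ and their commutators span the whole tangent space at all points near $(0,0)$.
\end{proof}

The existence of non-ergodic systems whose actions are not conserved is mentioned in \cite{KKT}. By Proposition \ref{nonerg}, no other choice of invariants can repair this in general.

\end{document}
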